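\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On geodetic graphs of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2em}

\begin{abstract}
A connected graph is geodetic if any two of its vertices are joined by exactly one shortest path. We show that for every $\kappa$ there are finite $\kappa$-connected geodetic graphs of arbitrarily large diameter. For $\kappa\geq 3$ the largest diameter known previously was five. We also construct infinite locally-finite geodetic graphs of any prescribed connectivity, and an infinite $2$-connected geodetic graph of maximum degree three. The constructions have built-in shortcuts, resembling those forced by the ladder argument of Elder, Piggott and Townsend.
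\end{abstract}

\section{Introduction}

A connected graph, finite or infinite, is called \emph{geodetic} if each pair of vertices is joined by exactly one shortest path. Trees, complete graphs, odd cycles and the Petersen graph are examples. In 1962, Ore \cite{Ore} asked for a description of the geodetic graphs, and this problem remains open (see \cite{Frasser}). Since a connected graph is geodetic exactly when its blocks are, the problem concerns $2$-connected graphs. Those that are planar \cite{StempleWatkins} or of diameter two \cite{Stemple74} have been studied closely.

Large diameter is easy to achieve using vertices of degree two, as in the odd cycles and in the subdivided complete graphs of Plesn\'ik \cite{Plesnik77} and Stemple \cite{Stemple79}. Without such vertices, examples are scarce. Etgar and Linial \cite{EtgarLinial} proved that a finite $2$-connected geodetic graph of minimum degree at least three is $3$-connected. They also constructed an infinite family of such graphs of diameter five, the largest value then known (see also \cite{Bridgland}). This left open whether the diameter of a $3$-connected geodetic graph is bounded. Our first result shows that it is not, however high the connectivity.

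\begin{theoremx}\label{thm:A}
Let $\kappa$ and $h$ be positive integers. There exists a finite $\kappa$-connected geodetic graph of diameter $4h+1$.
\end{theoremx}

The obvious way to make a graph both long and well connected is to lay long paths side by side and join them by short rungs. Elder, Piggott and Townsend \cite{EPT} showed why this fails. Crossing a ladder at different rungs gives different paths of the same length, so a geodetic graph must contain a shortcut for them. Along a tall ladder these shortcuts accumulate until a rail is no longer a geodesic. In our construction we supply in advance one shortcut for each pair of rails, and we let the rails move apart by two units at each level. The equally long paths are then all beaten by the shortcut, and a parity condition ensures that the shortcut creates no new tie.

The case $h=1$ of our construction is the flag graph of an affine plane from \cite{EtgarLinial}, and a single step is akin to the pulling operation of Plesn\'ik \cite{Plesnik84}. The new ingredient is a property of a graph with marked vertices (Definition \ref{def:frame}) which is inherited at each step, so that the step can be repeated. Repeating it forever gives our second result.

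\begin{theoremx}\label{thm:B}
Let $\kappa$ be a positive integer. There exists an infinite, locally-finite, one-ended, $\kappa$-connected geodetic graph.
\end{theoremx}

The vertex degrees in Theorem \ref{thm:B} are unbounded. If vertices of degree two are allowed, a second construction on the same principle achieves the least possible maximum degree.

\begin{theoremx}\label{thm:C}
For each $N\geq 4$ there exists a finite $2$-connected geodetic graph of maximum degree three with exactly $N(N-3)$ vertices of degree three. There also exists an infinite $2$-connected geodetic graph of maximum degree three in which some edge lies on infinitely many isometric cycles.
\end{theoremx}

Infinite geodetic graphs arise in connection with Shapiro's question \cite{Shapiro} on groups with geodetic Cayley graphs. Our infinite examples are not quasi-transitive, so they do not answer that question. They do limit the arguments available for it: Theorem \ref{thm:C} yields a counterexample to an intermediate statement in the preprint \cite{EGPST} (see Remark \ref{rem:onion}).

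We have not been able to combine bounded degree with the absence of vertices of degree two, and we expect that this cannot be done.

\begin{conjecturex}
For each $\Delta$ there is a bound on the diameter of $3$-connected geodetic graphs of maximum degree at most $\Delta$.
\end{conjecturex}

\begin{example}
We describe the first new graph given by Theorem \ref{thm:A}. Take the $9$ points of the affine plane of order $3$. For each of its $12$ lines add a triangle, and match the vertices of the triangle with the points of the line. This gives a geodetic graph $X_1$ with $45$ vertices and diameter $5$. Now take the $81$ points of the affine plane of order $9$. For each of its $90$ lines add a copy of $X_1$, and match the $9$ points of the copy with the points of the line. The result is a $3$-connected geodetic graph with $4131$ vertices and diameter $9$.
\end{example}

\section{Preliminaries}

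All graphs are simple and undirected. A \emph{walk} is a finite sequence of vertices in which consecutive terms are adjacent, and its \emph{length} is the number of steps. A \emph{path} is a walk with no repeated vertex. A \emph{shortcut} for a walk is a shorter walk with the same ends, and a \emph{geodesic} is a walk with no shortcut. Every geodesic is a path, and its subpaths are geodesics. We write $d_X(u,v)$ for the length of a geodesic from $u$ to $v$ in a connected graph $X$.

A subgraph of $X$ is \emph{convex} if it contains every geodesic of $X$ between two of its vertices. A cycle in $X$ is \emph{isometric} if distances between its vertices are the same in the cycle as in $X$; every convex cycle is isometric. A graph is \emph{$\kappa$-connected} if it has more than $\kappa$ vertices and remains connected after the deletion of any set of fewer than $\kappa$ vertices. A connected locally-finite graph is \emph{one-ended} if the deletion of any finite set of vertices leaves exactly one infinite component.

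\begin{definition}[\cite{EPT}]
Let $\gamma_1$ and $\gamma_2$ be geodesics of the same length in $X$, with $\gamma_1(i)\neq\gamma_2(j)$ whenever $i\neq j$. They form a \emph{ladder-like structure} of \emph{width} $m\geq 1$ and \emph{height} $r$ if $d_X(\gamma_1(i),\gamma_2(i))=m$ for exactly $r$ values of $i$.
\end{definition}

The following is the geodetic case of \cite[Lemma 3.1 and Theorem A]{EPT}.

\begin{proposition}\label{prop:ladder}
Let $X$ be a geodetic graph.
\begin{itemize}
\item[(a)] Two distinct walks of length $n$ with the same ends have a shortcut of length $n-1$ or $n-2$.
\item[(b)] The height of a ladder-like structure in $X$ is bounded in terms of its width.
\end{itemize}
\end{proposition}

Our proofs establish the converse situation to (a) in two steps. First we exhibit a shortcut for every path outside a short list of candidates. Then we use parity to show that the shortest candidate is unique. Part (b) is the constraint that the constructions have to respect (see Remark \ref{rem:rails}).

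A \emph{linear space} is a set of \emph{points}, together with a family of subsets of size at least two called \emph{lines}, such that any two distinct points $x,y$ lie on exactly one line $xy$. Distinct lines therefore share at most one point. If $n$ is a prime power, the \emph{affine plane} over the field with $n$ elements is a linear space with $n^2$ points. Each of its lines has $n$ points and is disjoint from some other line.

\section{Frames can be extended}

In this section we define the property that drives the induction, and we show that it is inherited.

\begin{definition}\label{def:frame}
Let $\sigma$ be an odd positive integer. A \emph{frame} of \emph{span} $\sigma$ is a finite geodetic graph $X$ with a set $P$ of at least two vertices, called \emph{terminals}, such that:
\begin{itemize}
\item[(F1)] any two distinct terminals are at distance $\sigma$;
\item[(F2)] each vertex $u$ has a unique nearest terminal $\pi(u)$, and $d_X(u,p)-d_X(u,\pi(u))$ is odd for every other terminal $p$.
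\end{itemize}
We call $\eta(u):=d_X(u,\pi(u))$ the \emph{depth} of $u$. For $p\in P$ we put $\varepsilon(u,p):=d_X(u,p)-\eta(u)$.
\end{definition}

By (F1), (F2) and the triangle inequality, we have
\begin{equation}\label{eq:excess}
\varepsilon(u,\pi(u))=0,\qquad \varepsilon(u,p)\in\{1,3,\dots,\sigma\}\ \text{ for } p\in P\setminus\{\pi(u)\}.
\end{equation}
For example, a complete graph on at least two vertices, all of them terminals, is a frame of span $1$.

\begin{definition}\label{def:extension}
Let $(X,P)$ be a frame of span $\sigma$, and let $P'$ be the set of points of a finite linear space whose lines all have $|P|$ points. For each line $L$ take a copy $X_L$ of $X$ and a bijection $x\mapsto x_L$ from $L$ to the terminals of $X_L$. The \emph{extension} $X'$ is obtained from the disjoint union of $P'$ and the graphs $X_L$ by joining $x$ to $x_L$ whenever $x\in L$.
\end{definition}

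We keep this notation for the rest of the section, and we put $\sigma':=\sigma+2$. The vertices of $X'$ that lie in $P'$ are called \emph{points}. For $u\in X_L$, let $\pi'(u)$ be the point $x\in L$ with $x_L=\pi(u)$, and put
\[\eta'(u):=\eta(u)+1,\qquad \varepsilon(u,x):=\varepsilon(u,x_L)\ \text{ for } x\in L.\]
Here $\pi$, $\eta$ and $\varepsilon$ are computed in $X_L$. We single out two kinds of path in $X'$.
\begin{itemize}
\item For $u\in X_L$ and $x\in L$, the path $[u,x]$ follows the geodesic of $X_L$ from $u$ to $x_L$ and then steps to $x$. Its length is $\eta'(u)+\varepsilon(u,x)$. We write $[x,u]$ for its reverse.
\item For distinct points $x,y$ with $L=xy$, the path $[x,y]$ steps from $x$ to $x_L$, follows the geodesic of $X_L$ to $y_L$, and steps to $y$. Its length is $\sigma'$.
\end{itemize}
These paths show that $X'$ is connected. The paths $[x,y]$ are our shortcuts.

\begin{lemma}\label{lem:shortcut}
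A geodesic of $X'$ contains at most two points. If it contains none, then it is a geodesic of some $X_L$. Otherwise, its points cut it into paths of the form $[u,x]$, $[x,y]$ and $[y,v]$.
\end{lemma}

\begin{proof}
No two points are adjacent, and the components of $X'-P'$ are the graphs $X_L$. Hence each maximal subpath of the geodesic that contains no point lies in a single $X_L$. It is a geodesic of $X_L$, and so is determined by its ends. This proves the last two statements. If there were three consecutive points $x,y,z$ on the geodesic, then it would contain $[x,y][y,z]$, which has length $2\sigma'$. This subpath has the shortcut $[x,z]$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:extension}
The pair $(X',P')$ is a frame of span $\sigma+2$, and each $X_L$ is convex in $X'$. The points have depth $0$, and a vertex $u\in X_L$ has depth $\eta(u)+1$ in $X'$. Furthermore, if $u\in X_L$ and $v\in X_M$ for disjoint lines $L$ and $M$, then
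\begin{equation}\label{eq:parallel}
d_{X'}(u,v)=\eta'(u)+\eta'(v)+\sigma'.
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ and $v$ be distinct vertices of $X'$. We list the paths from $u$ to $v$ permitted by Lemma \ref{lem:shortcut}, and we show that exactly one of them is a geodesic.

\medskip
\noindent\underline{Case 1}. Both $u$ and $v$ are points. The only candidate is $[u,v]$. Thus (F1) holds with span $\sigma'$. Since $\sigma'$ is odd, (F2) holds at every point.

\medskip
\noindent\underline{Case 2}. We have $u\in X_L$, and $v$ is a point. The candidates are the paths $[u,x][x,v]$ with $x\in L\setminus\{v\}$, together with $[u,v]$ if $v\in L$. The path $[u,x][x,v]$ has length $\eta'(u)+\varepsilon(u,x)+\sigma'$.

If $v\in L$, then $[u,v]$ has length at most $\eta'(u)+\sigma$ by \eqref{eq:excess}, so it is shorter than every other candidate. If $v\notin L$, then by \eqref{eq:excess} the unique shortest candidate is the one with $x=\pi'(u)$. Hence the geodesic is unique, and
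\[
d_{X'}(u,v)=\begin{cases}\eta'(u)+\varepsilon(u,v)&\text{if } v\in L,\\ \eta'(u)+\sigma'&\text{if } v\notin L.\end{cases}
\]
It follows that $\pi'(u)$ is the unique nearest point to $u$, that it lies at distance $\eta'(u)$, and that (F2) holds at $u$.

\medskip
\noindent\underline{Case 3}. We have $u\in X_L$ and $v\in X_M$. Put $s:=\eta'(u)+\eta'(v)$. A candidate containing two points has the form $[u,x][x,y][y,v]$, with $x\in L$ and $y\in M$ distinct. Its length is
\[s+\sigma'+\varepsilon(u,x)+\varepsilon(v,y).\]
There is a walk from $u$ to $v$ through $\pi'(u)$ and $\pi'(v)$ of length at most $s+\sigma'$. By \eqref{eq:excess}, this is a shortcut for every such candidate, except possibly the one with $x=\pi'(u)$ and $y=\pi'(v)$. So at most one geodesic from $u$ to $v$ contains two points, and if there is one then its length is $s+\sigma'$.

Suppose that $L=M$. Then
\[d_{X_L}(u,v)\leq \eta(u)+\sigma+\eta(v)<s+\sigma',\]
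so no geodesic from $u$ to $v$ contains two points. None contains exactly one point, because each point has at most one neighbour in $X_L$. Hence the geodesic of $X_L$ is the unique geodesic from $u$ to $v$. In particular, $X_L$ is convex.

Now suppose that $L\neq M$. Every path from $u$ to $v$ contains a point. A candidate containing exactly one point has the form $[u,z][z,v]$ with $z\in L\cap M$, so there is at most one of these. Its length is $s+\varepsilon(u,z)+\varepsilon(v,z)$. The two remaining candidates are shown in Fig.~\ref{fig:candidates}. They can both be geodesics only if
\[\varepsilon(u,z)+\varepsilon(v,z)=\sigma+2.\]
If one of the summands on the left is zero, then the sum is at most $\sigma$. Otherwise both summands are odd, so the sum is even, whereas $\sigma+2$ is odd. Hence the equation never holds, and the geodesic is unique.

Finally, if $L$ and $M$ are disjoint then there is no candidate containing exactly one point, and \eqref{eq:parallel} follows.
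\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.2pt}]
\draw[fill=gray!15] (0,0) ellipse (0.7cm and 1cm);
\draw[fill=gray!15] (7,0) ellipse (0.7cm and 1cm);
\draw[fill=gray!15] (3.5,-1.5) ellipse (1.1cm and 0.4cm);
\node at (-1.15,0) {$X_L$};
\node at (8.2,0) {$X_M$};
\node at (3.5,-0.8) {$X_{xy}$};
\node[dot,label=left:$u$] (u) at (0,0) {};
\node[dot,label=right:$v$] (v) at (7,0) {};
\node[dot,label=above:$z$] (z) at (3.5,1.2) {};
\node[dot,label=below:{$x=\pi'(u)$}] (x) at (1.2,-1.5) {};
\node[dot,label=below:{$y=\pi'(v)$}] (y) at (5.8,-1.5) {};
\node[dot] (a) at (0.4,0.65) {};
\node[dot] (b) at (6.6,0.65) {};
\node[dot] (c) at (0.4,-0.65) {};
\node[dot] (d) at (6.6,-0.65) {};
\node[dot] (e) at (2.7,-1.5) {};
\node[dot] (f) at (4.3,-1.5) {};
\draw[dashed] (u)--(a) (v)--(b) (u)--(c) (v)--(d) (e)--(f);
\draw (a)--(z)--(b) (c)--(x)--(e) (f)--(y)--(d);
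\end{tikzpicture}
\caption{\small The two surviving candidates in Case 3. Solid lines are edges and dashed lines are geodesics inside the copies of $X$.}
\label{fig:candidates}
\end{figure}

\section{Highly connected geodetic graphs have unbounded diameter}

Fix a prime power $q\geq\max\{\kappa,3\}$, and put $n_j:=q^{2^j}$ for $j\geq 0$. Let $X_0$ be the complete graph on $q$ vertices, all of them terminals. Given a frame $X_j$ with $n_j$ terminals, let $X_{j+1}$ be an extension of $X_j$ by the affine plane of order $n_j$. It has $n_j^2=n_{j+1}$ terminals. By Proposition \ref{prop:extension} and induction, each $X_j$ is a frame of span $2j+1$, and the greatest depth of a vertex in $X_j$ is $j$.

\begin{lemma}\label{lem:diameter}
For each $h\geq 1$, the graph $X_h$ has diameter $4h+1$.
\end{lemma}

\begin{proof}
Any two vertices are joined by a walk through their nearest terminals, and this walk has length at most $h+(2h+1)+h$. Conversely, take disjoint lines $L$ and $M$ in the plane used to construct $X_h$. Choose a vertex of depth $h$ in each of the two corresponding copies of $X_{h-1}$. By \eqref{eq:parallel}, these vertices are at distance $4h+1$.
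\end{proof}

\begin{lemma}\label{lem:connectivity}
Let $j\geq 0$, and let $F$ be a set of fewer than $q$ vertices of $X_j$. Then $X_j-F$ is connected.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Assume it holds for $X=X_j$, and let $F$ be a set of fewer than $q$ vertices of the extension $X'=X_{j+1}$.

Let $L$ be a line. The graph $X_L-F$ is connected by the inductive hypothesis. The edges $\{x,x_L\}$ with $x\in L$ are pairwise disjoint and there are $n_j\geq q$ of them, so one of them avoids $F$. Hence every vertex of $X'-F$ is joined in $X'-F$ to a point.

It remains to join two distinct points $x,y\notin F$. Choose a line $M$ disjoint from $xy$. We claim that the $2n_j$ lines $xz$ and $zy$, for $z\in M$, are pairwise distinct. Each of them differs from $M$ and from $xy$. So each contains exactly one point of $M$ and exactly one of $x$ and $y$, and the claim follows. Therefore the $n_j$ paths $[x,z][z,y]$ are pairwise disjoint apart from their ends. Since $n_j\geq q$, one of them avoids $F$.
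\end{proof}

For $h\geq1$ the graph $X_h$ has more than $q$ vertices, so it is $q$-connected by Lemma \ref{lem:connectivity}. Together with Lemma \ref{lem:diameter}, this completes the proof of Theorem \ref{thm:A}.

We now pass to the limit. For each $j$, identify $X_j$ with one of its copies in $X_{j+1}$, and let $X_\infty$ be the union of the chain $X_0\subset X_1\subset\cdots$.

\begin{proposition}\label{prop:limit}
The graph $X_\infty$ is infinite, locally-finite, geodetic, $q$-connected and one-ended.
\end{proposition}

\begin{proof}
In passing from $X_j$ to $X_{j+1}$, each terminal of $X_j$ gains one neighbour and the other vertices of $X_j$ gain none. No vertex of $X_j$ is a terminal of $X_i$ for $i>j$. Hence $X_\infty$ is locally-finite, and it is clearly infinite.

Let $u,v\in X_j$. A geodesic of $X_\infty$ from $u$ to $v$ lies in some $X_i$ with $i\geq j$, and it is a geodesic there. By Proposition \ref{prop:extension}, $X_j$ is convex in $X_i$. So the geodesic is the unique geodesic of $X_j$ from $u$ to $v$, and $X_\infty$ is geodetic. It is $q$-connected because it is an increasing union of $q$-connected graphs.

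Put $Z_i:=X_{i+1}-X_i$, and let $L$ be the line whose copy was identified with $X_i$. Two points that are not both on $L$ are joined in $Z_i$ through the copy belonging to their line. Two points of $L$ are joined in $Z_i$ by way of any point off $L$. Every other vertex of $Z_i$ is joined to a point through its own copy. Hence $Z_i$ is connected. The terminals of $X_{i+1}$ lie in $Z_i$ and have neighbours in $Z_{i+1}$, so $X_\infty-X_j$ is connected for every $j$. Each finite set of vertices lies in some finite graph $X_j$, and therefore its deletion leaves exactly one infinite component.
\end{proof}

Proposition \ref{prop:limit} yields Theorem \ref{thm:B}.

\begin{remark}\label{rem:rails}
Take distinct vertices $a_0,b_0$ of $X_0$. Let $a_{j+1}$ and $b_{j+1}$ be the terminals of $X_{j+1}$ adjacent to $a_j$ and $b_j$. Then $(a_j)$ and $(b_j)$ are disjoint geodesic rays in $X_\infty$, and $d_{X_\infty}(a_j,b_j)=2j+1$. So these rails are at each odd distance exactly once, which is how the construction complies with Proposition \ref{prop:ladder}(b).
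\end{remark}

\section{Geodetic blocks of maximum degree three}

In this section we prove Theorem \ref{thm:C}. The rails will now be trees. Each pair of rails is joined by a single rung, and this rung serves as the shortcut for every route through a third rail.

Let $T$ be a tree in which each vertex has degree one or three, and let $P$ be its set of leaves. We assume that $|P|\geq 4$ and that, for each edge $e$, both components of $T-e$ contain a leaf of $T$. The latter condition is automatic if $T$ is finite. We write $\delta$ for the metric of $T$. Since $T$ is bipartite,
\begin{equation}\label{eq:parity}
\delta(p,w)+\delta(q,w)\equiv\delta(p,q)\pmod 2\qquad\text{for all } p,q,w\in T.
\end{equation}

\begin{definition}
For each $p\in P$, the \emph{rail} $T_p$ is a copy of the tree $T-p$, with vertices written $(p,w)$ for $w\in T-p$. The graph $Y(T)$ is obtained from the disjoint union of the rails as follows. For each pair of distinct leaves $p,q$, join $(p,q)$ to $(q,p)$ by a new path $R(p,q)$ of length $2\delta(p,q)+1$. We call these paths \emph{rungs}.
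\end{definition}

For distinct $p,q,x\in P$, let $\Theta(p,q,x)$ be the cycle formed by the rungs $R(p,q)$, $R(q,x)$, $R(x,p)$ and the three paths in $T_p$, $T_q$, $T_x$ that join their ends. Its length is
\[3\bigl(\delta(p,q)+\delta(q,x)+\delta(x,p)\bigr)+3,\]
which is odd by \eqref{eq:parity}. Each of the three rails contributes the same amount to this cycle, if half of each adjoining rung is counted with it. This symmetry is the one that defines the metric tree arrangements of Herrmann, Jensen, Joswig and Sturmfels \cite{HJJS}, which guided our choice of rung lengths. We use no result from that paper.

We define the \emph{standard path} from $(p,u)$ to $(q,w)$ as follows. If $p=q$, it is the path in $T_p$. If $p\neq q$, it runs in $T_p$ to $(p,q)$, crosses $R(p,q)$, and runs in $T_q$ to $(q,w)$. In the second case its length is
\begin{equation}\label{eq:standard}
\delta(u,q)+2\delta(p,q)+1+\delta(p,w).
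\end{equation}

\begin{lemma}\label{lem:onerung}
The standard path is the unique geodesic between any two vertices that lie on rails.
\end{lemma}

\begin{proof}
A path between two such vertices traverses completely every rung that it enters. Suppose that it traverses at least two rungs, and consider two consecutive ones. They belong to a subpath that runs from $(p,x)$ across a rung to $(x,p)$, along $T_x$ to $(x,q)$, and across a rung to $(q,x)$. Here $p,q,x$ are distinct, and the subpath has length
\[2\delta(p,x)+\delta(p,q)+2\delta(q,x)+2.\]
By \eqref{eq:standard}, the standard path from $(p,x)$ to $(q,x)$ is shorter than this by
\[\delta(p,x)+\delta(q,x)-\delta(p,q)+1\geq 1.\]
Hence a geodesic traverses at most one rung. The rails are trees and each pair of rails is joined by just one rung, so the only such path is the standard one.
\end{proof}

\begin{proposition}\label{prop:Ygeodetic}
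The graph $Y(T)$ is geodetic, and each cycle $\Theta(p,q,x)$ is convex.
\end{proposition}

\begin{proof}
Let $y$ and $z$ be distinct vertices. By Lemma \ref{lem:onerung}, we may assume that $y$ is an interior vertex of a rung $R(p,q)$. This rung is the unique geodesic between its ends, so each of its subpaths is a unique geodesic too. We may therefore assume that $z$ does not lie on $R(p,q)$.

For $a\in\{p,q\}$, let $s_a$ be the length of the subpath of $R(p,q)$ from $y$ to the rail $T_a$. The sum $s_p+s_q=2\delta(p,q)+1$ is odd. A geodesic from $y$ to $z$ runs along $R(p,q)$ to one of its ends, and then follows a standard path. If $z$ is an interior vertex of a rung, the standard path finishes at an end of that rung, and the geodesic continues along the rung to $z$.

\medskip
\noindent\underline{Case 1}. The vertex $z=(x,w)$ lies on a rail. If $x\in\{p,q\}$, then one of the two candidates retraces $R(p,q)$, so the geodesic is unique. Otherwise, by \eqref{eq:standard}, the two candidates have lengths
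\[s_p+\delta(q,x)+2\delta(p,x)+1+\delta(p,w)\quad\text{and}\quad s_q+\delta(p,x)+2\delta(q,x)+1+\delta(q,w).\]
By \eqref{eq:parity}, their sum is congruent to $s_p+s_q+2\delta(p,q)$ modulo $2$. The sum is thus odd, and the two lengths differ.

\medskip
\noindent\underline{Case 2}. The vertex $z$ is interior to a rung with an end on $T_p$ or $T_q$. By symmetry we may take this rung to be $R(p,x)$, with $x\neq q$. Two of the four candidates retrace a rung. The other two are the arcs of $\Theta(p,q,x)$ between $y$ and $z$. Their lengths differ because this cycle has odd length.

\medskip
\noindent\underline{Case 3}. The vertex $z$ is interior to a rung $R(x,x')$, where $p,q,x,x'$ are distinct. For $b\in\{x,x'\}$, let $t_b$ be the length of the subpath of $R(x,x')$ from $z$ to $T_b$. There is one candidate for each pair $(a,b)\in\{p,q\}\times\{x,x'\}$. Write $\bar a$ for the other element of $\{p,q\}$ and $\bar b$ for the other element of $\{x,x'\}$. By \eqref{eq:standard}, the candidate for $(a,b)$ has length
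\[s_a+\delta(\bar a,b)+2\delta(a,b)+1+\delta(a,\bar b)+t_b=A_a+B_b+1,\]
where
\[A_a:=s_a+\delta(a,x)+\delta(a,x'),\qquad B_b:=t_b+\delta(p,b)+\delta(q,b).\]
By \eqref{eq:parity}, we have $A_p+A_q\equiv s_p+s_q+2\delta(x,x')\equiv 1\pmod 2$. Hence $A_p\neq A_q$, and in the same way $B_x\neq B_{x'}$. So exactly one pair $(a,b)$ minimises $A_a+B_b$.

\medskip
This shows that $Y(T)$ is geodetic. Finally, suppose that $y$ and $z$ both lie on a cycle $\Theta(p,q,x)$. Then Case 3 does not arise. In Lemma \ref{lem:onerung} and in each remaining case, the geodesic that we found lies on this cycle. Hence the cycle is convex.
\end{proof}

\begin{lemma}\label{lem:Yblock}
The graph $Y(T)$ is $2$-connected and has maximum degree three. If $T$ has $N<\infty$ leaves, then $Y(T)$ has exactly $N(N-3)$ vertices of degree three.
\end{lemma}

\begin{proof}
The graph is connected. Two edges that share a vertex both lie in one of the trees
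\[\widehat T_p:=T_p\cup\bigcup_{q\in P\setminus\{p\}}R(p,q).\]
By our assumption on $T$, the path that they form extends to a path in $\widehat T_p$ between two leaves $(q,p)$ and $(x,p)$ of $\widehat T_p$. So both edges lie on $\Theta(p,q,x)$. It follows that $Y(T)$ has no cut vertex.

Every vertex of a rung, including its ends, has degree two. The remaining vertices are the $(p,w)$ with $w$ of degree three in $T$. Such a vertex has degree three unless $w$ is the neighbour of $p$, in which case it has degree two. If $T$ has $N$ leaves then it has $N-2$ vertices of degree three, so each of the $N$ rails contains $N-3$ vertices of degree three.
\end{proof}

For each $N\geq4$ there is a tree with $N$ leaves whose other vertices all have degree three. Proposition \ref{prop:Ygeodetic} and Lemma \ref{lem:Yblock} therefore give the first part of Theorem \ref{thm:C}.

For the second part, let $T$ be the \emph{comb} obtained from a ray $w_1,w_2,\dots$ by attaching a leaf $p_i$ to $w_i$ for each $i\geq 1$, and one further leaf $p_0$ to $w_1$. Then $Y(T)$ is an infinite $2$-connected geodetic graph of maximum degree three. Every edge of $R(p_0,p_1)$ lies on all of the isometric cycles $\Theta(p_0,p_1,p_i)$ with $i\geq 2$. This completes the proof of Theorem \ref{thm:C}.

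\begin{remark}\label{rem:onion}
In \cite[Definition 5.3]{EGPST}, an \emph{onion} is a bi-infinite geodesic together with a sequence of distinct isometric cycles that contain an exhausting sequence of its segments. Proposition 5.5 of that preprint, in the version dated 1 April 2024, asserts that a locally-finite geodetic graph contains no onion. The graph $Y(T)$ of the comb is a counterexample. Indeed, by Lemma \ref{lem:onerung}, the rung $R(p_0,p_1)$ extends along the rays of $T_{p_0}$ and $T_{p_1}$ to a bi-infinite geodesic. The cycle $\Theta(p_0,p_1,p_i)$ contains its segment from $(p_0,w_i)$ to $(p_1,w_i)$. The step that fails is the case $\xi_o(1)=p$ in the proof of \cite[Theorem 4.8]{EGPST}, which is treated there as immediate.

The main theorem stated in \cite{EGPST} is that a quasi-transitive locally-finite geodetic graph is quasi-isometric to a tree. We do not contradict this statement. Our graph has vertices of degree two that are arbitrarily far from every vertex of degree three, so it is not quasi-transitive. The example does show that a proof must use quasi-transitivity for more than producing an onion.
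\end{remark}

\end{document}
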